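\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\ShSYT}{\mathrm{ShSYT}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}

\title{Folding skew staircase shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamaker, Morales, Pak, Serrano and Williams gave a bijection between standard Young tableaux of shape $\de_k/\mu$ and marked shifted tableaux, when $\mu$ is a rectangle. We construct a linear time bijection of this kind for exponentially many other inner shapes, which we call \emph{foldable}, with a shifted skew shape as the target. We then prove the converse. For $\mu_1+\mu_1'<k$, the function $s_{\de_k/\mu}$ is proportional to a skew Schur $Q$-function if and only if $\mu$ is a rectangle, or $\mu$ or $\mu'$ is foldable. Outside this range we find a third family, which also generalizes DeWitt's identity. Finally, we reduce the cost of exact sampling for the staircase minus rectangle from $O(k^3\log k)$ to expected time $O(k^2\log^3k)$.
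\end{abstract}

\maketitle

\section{Introduction}

When two families of tableaux turn out to be equinumerous, one asks first for a bijection, and then how far the coincidence extends. The two questions call for different tools. Extending it takes a construction that does not depend on the special features of the first example. Showing where it stops takes invariants that no bijection can change. We address both questions for the coincidence between skew staircases and shifted shapes.

\subsection*{The results}
Throughout, $N=k-1$ and $\de_k=(N,\ldots,2,1)$. We identify a strict partition with its set of parts, and write $\beta^\vee=[N]\setminus\beta$. For a shifted skew shape $\eta$, let $\ShSYT^*(\eta)$ be the set of shifted standard tableaux of shape $\eta$ in which an arbitrary set of entries is marked, diagonal entries included. Let $d=d(\mu)$ be the side of the Durfee square of $\mu$. Our starting point is the following theorem.

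\begin{theorem}[\cite{DeW,HMPSW}]\label{t:old}
Let $\mu=(b^a)$ with $a+b<k$. Let $\tau=(a+b-1,a+b-3,\ldots,|a-b|+1)$ and $\eta=\tau^\vee$. Then
\begin{equation}\label{e:id}
2^{N-d}\,s_{\de_k/\mu}\,=\,Q_\eta\,,
\end{equation}
and there is an explicit bijection
\begin{equation}\label{e:bij}
\SYT(\de_k/\mu)\times\{0,1\}^{N-d}\ \longrightarrow\ \ShSYT^*(\eta).
\end{equation}
\end{theorem}

The identity is due to DeWitt. The bijection is the main result of Hamaker, Morales, Pak, Serrano and Williams, who leave the $N-d$ diagonal entries of $\eta$ unmarked and so omit the second factor. It uses Worley--Sagan insertion and takes time $O(k^3\log k)$. An equivalent map for $\mu=\varnothing$ was found by Purbhoo~\cite{Pur}.

To go beyond rectangles, cut $\mu$ just below its main diagonal. The two pieces are the shifted diagrams of the strict partitions
\[
R(\mu)=\{\mu_i-i+1: i\le d\},\qquad B(\mu)=\{\mu_i'-i: i\le d\}\setminus\{0\}.
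\]
We call $\mu$ \emph{foldable} if every part of $B(\mu)$ is a part of $R(\mu)$.

\begin{theorem}[Folding bijection]\label{t:fold}
Let $\mu\subseteq\de_k$ be foldable, and let $\eta=R(\mu)^\vee/B(\mu)$. Then \eqref{e:id} holds, and there is an explicit bijection \eqref{e:bij}. The bijection and its inverse are computed in time $O(|\eta|+k)$.
\end{theorem}

For example, $\mu=(5,3,3,2,1,1)$ has $R(\mu)=\{5,2,1\}$ and $B(\mu)=\{5,2\}$, so $\de_9/\mu$ is matched with the shifted shape $(8,7,6,4,3)/(5,2)$. Theorem~\ref{t:old} covers $O(k^2)$ inner shapes, while the case $R(\mu)=B(\mu)$ of Theorem~\ref{t:fold} alone covers $\binom{N}{\lfloor N/2\rfloor}$ of them.

Our main result is that these two theorems together are complete. Its hypothesis says that $\mu$ fits inside one of the rectangles allowed in Theorem~\ref{t:old}.

\begin{theorem}[Classification]\label{t:class}
Let $\mu_1+\mu_1'<k$. The following are equivalent:
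\begin{enumerate}
\item $s_{\de_k/\mu}$ is a scalar multiple of a skew Schur $Q$-function;
\item there is a shifted skew shape $\eta$ satisfying \eqref{e:id}, and a bijection \eqref{e:bij};
\item $\mu$ is a rectangle, or one of $\mu,\mu'$ is foldable.
\end{enumerate}
\end{theorem}

The inequality cannot be made weak: for $\mu=(2,1)$ and $k=4$ we have $8s_{\de_4/\mu}=Q_{(5,3,1)/(4,2)}$, but (3) fails. This shape is disconnected, and one might hope that the classification holds for all connected shapes. It does not, because Theorem~\ref{t:old} has a second generalization.

Fix $m\ge1$. Let $X$ be a set of residues modulo $2m$ which contains no multiple of $m$, and contains exactly one of $x,-x$ for every other residue $x$. Let $\nu$ be the set of $j\in[N]$ whose residue lies in $X$. The \emph{inflation} of a partition $\sigma$ is the partition $\widehat\sigma$ with
\[
R(\widehat\sigma)=\nu\cup mR(\sigma),\qquad B(\widehat\sigma)=\nu\cup mB(\sigma).
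\]

\begin{theorem}[Inflated rectangles]\label{t:infl}
Let $\mu\subseteq\de_k$ be the inflation of $(b^a)$, where $m(a+b-1)\le N$. Then \eqref{e:id} holds with $\eta=(\nu\cup m\tau)^\vee/\nu$.
\end{theorem}

The case $m=1$ is DeWitt's identity, which we use in the proof.

\begin{corollary}\label{c:ex}
For $k=22$ and $\mu=(17^2,14^4,11^2,7^2,4^4,2^4)$, the shape $\de_k/\mu$ is connected and satisfies condition $(1)$ of Theorem~\ref{t:class}, but not condition $(3)$.
\end{corollary}

The main application in \cite{HMPSW} is uniform sampling from $\SYT(\de_k/b^a)$ in time $O(k^3\log k)$. The authors ask in their \S5.6 whether a Markov chain can sample nearly uniformly in nearly linear time. We reach this running time with an exact sampler of a different kind.

\begin{theorem}\label{t:random}
Let $a+b<k$. There is an algorithm which uses unbiased random bits and outputs an exactly uniform element of $\SYT(\de_k/b^a)$ in expected time $O(k^2\log^3k)$.
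\end{theorem}

The shape has $\Theta(k^2)$ cells, so this is optimal up to the logarithmic factor. All running times refer to a random access machine with words of $O(\log k)$ bits.

\subsection*{Algebraic interpretation}
Let $S_\mu$ be obtained from $s_\mu$ by doubling the odd power sums and setting the even ones to zero. For large $k$, condition (1) says that $S_\mu$ is proportional to a product $Q_\beta Q_\gamma$. Some such factorizations are known. When $R(\mu)=B(\mu)$, the function $S_\mu$ is proportional to a square \cite[III.8, Ex.~10]{Mac}. Harnad and Orlov~\cite{HO} expand every $S_\mu$ as a signed sum of products of two $Q$-functions. The identity in Theorem~\ref{t:fold} can also be derived from their expansion, by the duality in \S\ref{ss:sym}. What is new in that theorem is the bijection, which gives an independent proof of the identity. The proof of Theorem~\ref{t:class} shows that no other $S_\mu$ is proportional to a product of two $Q$-functions.

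\subsection*{Paper structure}
Section~\ref{s:back} contains the background and two lemmas on $Q$-functions. In Section~\ref{s:main} we construct the bijection and prove Theorems~\ref{t:fold} and~\ref{t:class}. A reader who wants only the bijection can go from \S\ref{ss:dia} directly to \S\ref{ss:hist}. Inflation is treated in Section~\ref{s:infl}, and sampling in Section~\ref{s:random}, which is independent of the rest. Related work and the questions we leave open are discussed in Section~\ref{s:fin}.

\section{Diagrams, moves and symmetric functions}\label{s:back}

\subsection{Basic notation}
We write $[N]=\{1,\ldots,N\}$, and $\ell(\beta)$ for the number of parts of $\beta$. For strict partitions the symbols $\subseteq,\cap,\cup,\setminus$ always refer to sets of parts. The \emph{content} of a cell $(i,j)$ is $j-i$, and a \emph{diagonal} is the set of cells with a given content. If the inner diagram of a skew shape is not contained in the outer one, then the shape has no tableaux and its symmetric functions are zero.

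\subsection{Diagrams and moves}\label{ss:dia}
Adding a cell of content $i$ to a shifted diagram replaces the part $i$ by $i+1$; for $i=0$ it creates the part $1$. We call this a \emph{move with label $i$}. For subsets of $[N]$, a move $\beta\to\gamma$ is the same as a move $\gamma^\vee\to\beta^\vee$ with the same label.

A pair $(R,B)$ of strict partitions is \emph{balanced} if $\ell(R)-\ell(B)\in\{0,1\}$. The map $\la\mapsto(R(\la),B(\la))$ is a bijection from partitions to balanced pairs. Adding a cell of content $i\ge0$ to $\la$ is a move of $R$ with label $i$, and adding a cell of content $-i-1$ is a move of $B$ with label $i$. Every move between balanced pairs arises in this way. Note that
\[
R(\de_k)=\{N,N-2,\ldots\},\qquad B(\de_k)=\{N-1,N-3,\ldots\}.
\]

\subsection{Symmetric functions}\label{ss:sym}
We recall standard facts from \cite[I.3, I.5, III.8]{Mac}. Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q$, and let $\Gamma$ be the subring generated by the odd power sums. The ring $\Gamma$ has bases $Q_\beta$ and $P_\beta=2^{-\ell(\beta)}Q_\beta$. Let $\theta:\Lambda\to\Gamma$ be the homomorphism with $\theta(p_r)=2p_r$ for odd $r$ and $\theta(p_r)=0$ for even $r$, so that $S_\mu=\theta(s_\mu)$. On $\Gamma$ the map $\theta$ is injective and is given by $f(x)\mapsto f(x,x)$.

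A \emph{strip} is a skew shape with at most one cell in each diagonal. Its connected components correspond to the maximal intervals of contents that it occupies. For a skew shape $D$, ordinary or shifted, put
\begin{equation}\label{e:strips}
Q_D=\sum\ \prod_{i\ge1}2^{c(D_i)}x_i^{|D_i|}.
\end{equation}
The sum is over all ways to build $D$ by adding strips $D_1,D_2,\ldots$ in turn, and $c$ counts components. For shifted $D$ this is the skew Schur $Q$-function, and for ordinary $D$ it is $\theta(s_D)$. For $\alpha,\beta\subseteq[N]$ we have $Q_{\alpha/\beta}=Q_{\beta^\vee/\alpha^\vee}$.

Let $[\,\cdot\,,\cdot\,]$ be the scalar product on $\Gamma$ for which the bases $P$ and $Q$ are dual. Write $f^\dagger$ for the adjoint of multiplication by $f$, so that $P_\beta^\dagger Q_\alpha=Q_{\alpha/\beta}$. Write $g^\perp$ for the corresponding adjoint under the Hall product. Comparing the two products on power sums gives $g^\perp f=\theta(g)^\dagger f$ for $g\in\Lambda$ and $f\in\Gamma$. Recall that $s_{\de_k}=P_{[N]}$. It follows that $s_{\de_k/\mu}\in\Gamma$, and hence that $s_{\de_k/\mu}=s_{\de_k/\mu'}$ (cf.\ \cite{AS,HMPSW}). Define $\Psi(f)=f^\dagger P_{[N]}$. For $\beta,\gamma\subseteq[N]$ we obtain
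\begin{equation}\label{e:Psi}
\Psi(S_\mu)=s_{\de_k/\mu},\qquad \Psi(Q_\gamma)=P_{\gamma^\vee},\qquad
\Psi(Q_\beta Q_\gamma)=2^{\ell(\beta)+\ell(\gamma)-N}Q_{\gamma^\vee/\beta}.
\end{equation}
The kernel of $\Psi$ is spanned by the $Q_\zeta$ with $\zeta_1>N$. In particular, $\Psi$ is injective in degrees at most $N$. Taking $N$ large in DeWitt's identity gives $S_{(b^a)}=Q_\tau$.

\subsection{Two lemmas}
Leading terms are taken in the lexicographic order. The first lemma is well known (cf.\ \cite{Sal}).

\begin{lemma}\label{l:lead}
Let $D$ have $d_j$ cells of content $j$, and let $u=\#\{j:d_j>d_{j+1}\}$. The leading term of $Q_D$ is $2^u\prod_j x_1x_2\cdots x_{d_j}$. For a shifted shape $D=\alpha/\beta$ we have $u=\ell(\alpha\setminus\beta)$, and for a partition $D=\mu$ we have $u=d(\mu)$.
\end{lemma}

\begin{proof}
The first cells of the nonempty diagonals form the unique largest choice of $D_1$ in \eqref{e:strips}. By induction, the leading term comes only from the decomposition in which $D_i$ consists of the $i$-th cells of the diagonals. Adjacent diagonals differ in length by at most one, so $c(D_i)$ counts the $j$ with $d_j=i>d_{j+1}$. For $D=\alpha/\beta$, the difference $d_j-d_{j+1}$ is positive exactly when $j+1\in\alpha\setminus\beta$. For $D=\mu$, the lengths increase to $d(\mu)$ and then decrease.
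\end{proof}

\begin{lemma}\label{l:gap}
The first parts $\zeta_1$ of those $\zeta$ for which $Q_\zeta$ occurs in $Q_\beta Q_\gamma$ form an interval of integers.
\end{lemma}

\begin{proof}
Shifted Knuth equivalence of permutations is generated by Knuth moves and the exchange of the first two letters. We use the following results of Sagan and Worley \cite{Sag,Wor}. Every class has a strict partition $\zeta$ as its shape, and every shape occurs. The sum of the fundamental quasisymmetric functions $F_{\Des(w)}$ over a class of shape $\zeta$ is $P_\zeta$. For $w$ in the class, $\zeta_1$ is the maximal length of a strictly increasing subsequence of $w^{\rm rev}w$, where $w^{\rm rev}$ is the reverse of $w$.

Take a class of shape $\beta$ on the letters $1,\ldots,|\beta|$, and a class of shape $\gamma$ on the next $|\gamma|$ letters. Let $Y$ be the set of all shuffles of a word from the first class with a word from the second. Then $\sum_{w\in Y}F_{\Des(w)}=P_\beta P_\gamma$. A generating move that exchanges letters of different alphabets leaves both subwords unchanged. Any other generating move is a generating move of one subword, since the third letter of a Knuth move lies between the two exchanged ones in value. Thus $Y$ is a union of classes, and the $\zeta$ in the statement are the shapes of the words in $Y$.

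Any two words of $Y$ are connected within $Y$ by exchanges of adjacent letters: first unshuffle, and then apply generating moves to each factor. Two words related by one exchange agree after deleting a letter, and a deletion lowers $\zeta_1$ by $0$ or $1$. So each exchange changes $\zeta_1$ by at most one.
\end{proof}

\section{Main results}\label{s:main}

\subsection{Histories and tokens}\label{ss:hist}
A \emph{state} is a pair $(R,B)$ of subsets of $[N]$. We picture it as red and blue particles on the sites $1,\ldots,N$, listed from left to right. A \emph{history} is a sequence of states, each obtained from the previous one by a move of $R$ or of $B$, whose last state satisfies $B=R^\vee$. Its \emph{word} is the sequence of labels of its moves.

Both kinds of tableaux are histories. Call a history \emph{ordinary} if all its states are balanced and the last one is $(R(\de_k),B(\de_k))$. By \S\ref{ss:dia}, we can identify $\SYT(\de_k/\mu)$ with the set of ordinary histories starting at $(R(\mu),B(\mu))$.

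\begin{lemma}\label{l:shifted}
For $\beta,\gamma\subseteq[N]$, the set $\ShSYT^*(\gamma^\vee/\beta)$ is in bijection with the set of all histories starting at $(\beta,\gamma)$.
\end{lemma}

\begin{proof}
Delete the entries of the tableau one at a time. At step $t$, delete the smallest remaining entry if $t$ was unmarked in the original tableau, and the largest one if $t$ was marked. When the remaining shape is $\alpha/\zeta$, record the state $(\zeta,\alpha^\vee)$. The two kinds of deletion are red and blue moves, and at the end $\alpha=\zeta$.

Conversely, a history ending at $(\zeta,\zeta^\vee)$ gives a chain from $\beta$ up to $\zeta$ and a chain from $\gamma^\vee$ down to $\zeta$. Together they form the tableau, and the colors of the moves give the marks.
\end{proof}

Now forget the colors. The \emph{skeleton} of a history consists of its word and the initial number of particles on each site. It determines the number of particles on each site at all times. Place a \emph{token} on every site holding exactly one particle, and let the tokens evolve as follows.
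\[
\begin{array}{c|c|l}
\text{label}&\text{particles on the affected sites}&\text{tokens}\\ \hline
i\ge1&(1,0)\to(0,1)&\text{a token slides from $i$ to $i+1$}\\
i\ge1&(2,1)\to(1,2)&\text{a token slides from $i+1$ to $i$}\\
i\ge1&(2,0)\to(1,1)&\text{two tokens are born together}\\
i\ge1&(1,1)\to(0,2)&\text{two tokens die together}\\
0&0\to1&\text{a token is born on site $1$}\\
0&1\to2&\text{a token dies on site $1$}
\end{array}
\]
The tokens of the first state have \emph{initial births}, and those of the last state die at the end. Births and deaths in the third and fourth rows are \emph{paired}, and all others are \emph{free}. Let $G$ be the multigraph on the set of tokens with one edge for each pair born together and one for each pair dying together. It depends only on the skeleton.

\begin{lemma}\label{l:tokens}
Fix a skeleton, and let $\nu$ be the set of sites that initially hold two particles.
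\begin{enumerate}
\item The histories with this skeleton are in bijection with the proper red--blue colorings of $G$.
\item The graph $G$ is a disjoint union of cycles and exactly $N-\ell(\nu)$ paths. Each path carries two free births or deaths, and cycles carry none.
\item Color a token red if the number of tokens to its right is even, and blue otherwise. This is independent of time and is a proper coloring. We call it \emph{canonical}.
\item A history is ordinary if and only if every token with a free death, or with a free birth that is not initial, has its canonical color.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give each token the color of the particle under it. Given the numbers of particles, a state is the same as a coloring of its tokens. We check in each row of the table that two consecutive states differ by a move exactly when the surviving tokens keep their colors and paired tokens have opposite colors. In the first row the only particle moves. In the second row the particle that moves has the color missing from site $i+1$, so the one left behind has the color of the token. In the third row either particle may move. In the fourth row the move is possible exactly when the two colors differ. The last two rows impose no condition.

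(2) A token has one birth and one death, so its degree is two minus its number of free events. Thus the components are cycles and paths, where an isolated vertex counts as a path, and the free events are distributed as stated. Suppose there are $f$ tokens initially. The number of particles grows from $2\ell(\nu)+f$ to $N$, so there are $N-2\ell(\nu)-f$ moves with label $0$. Together with $f$ initial births and $N$ deaths at the end, this gives $2(N-\ell(\nu))$ free events.

(3) Tokens never pass each other. A paired event inserts or deletes two adjacent tokens, and a move with label $0$ inserts or deletes the leftmost token. Neither changes the parity in question for any other token. Adjacent tokens have opposite colors.

(4) The canonical history is ordinary, since its tokens always alternate in color with the rightmost one red. Another history has the same last state exactly when the last tokens have canonical colors. Assume that they do. The sum $\ell(R)+\ell(B)$ depends only on the skeleton, and in a balanced state it determines $\ell(R)$. Only moves with label $0$ change $\ell(R)$. So all states are balanced exactly when these moves have the same colors as in the canonical history. The color of such a move determines, and is determined by, the color of the token that is born or dies.
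\end{proof}

\subsection{The folding bijection}
Let $\nu$ and $F$ be disjoint subsets of $[N]$. Put particles of both colors on $\nu$, and single particles of alternating colors on $F$, the rightmost one red. This state is balanced, and we denote the corresponding partition by $\mu(\nu,F)$.

\begin{theorem}\label{t:general}
For $\mu=\mu(\nu,F)$, there is a word-preserving bijection
\[
\SYT(\de_k/\mu)\times\{0,1\}^{N-\ell(\nu)}\ \longrightarrow\ \bigsqcup_{J\subseteq F}\ShSYT^*\bigl((\nu\cup J)^\vee/(\nu\cup(F\setminus J))\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:shifted}, the right side is the set of all histories that start with two particles on each site of $\nu$, one on each site of $F$, and no others. Such a history is a tableau of shape $\de_k/\mu$ when it is ordinary and its initial tokens have canonical colors. By Lemma~\ref{l:tokens}, this says exactly that all paths of $G$ are colored canonically.

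Order the $N-\ell(\nu)$ paths by the birth of their oldest token, breaking ties from left to right. Given a tableau and a string of bits, reverse the colors on the paths whose bit is $1$. A path has exactly two proper colorings, so this is a bijection.
\end{proof}

The partitions $\mu(\nu,F)$ are those whose parts $R_i$ of $R(\mu)$ and $B_i$ of $B(\mu)$ satisfy $R_1\ge B_1\ge R_2\ge B_2\ge\cdots$. They include all self-conjugate partitions.

\begin{example}
Let $k=4$ and $\mu=(1,1)$, so $R(\mu)=B(\mu)=\{1\}$ and $\eta=(3,2)/(1)$. The inverse map acts by
\[
\ytableausetup{centertableaux}
\begin{ytableau}\none[\cdot]&1'&3\\ \none&2'&4\end{ytableau}
\qquad\longmapsto\qquad
\begin{ytableau}\none[\cdot]&1&2\\ \none[\cdot]&4\\ 3\end{ytableau}
\quad\text{with bits }(1,0).
\]
Indeed, the shifted tableau has history $(1|1)\to(1|2)\to(1|3)\to(2|3)\to(21|3)$. The first move creates two tokens and the last move creates a third, so $G$ is an edge and an isolated vertex. Only the edge disagrees with the canonical coloring. Reversing it gives $(1|1)\to(2|1)\to(3|1)\to(3|2)\to(31|2)$, which adds cells of contents $1,2,-2,0$.
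\end{example}

\subsection{Proof of Theorem~\ref{t:fold}}
We first show that word-preserving bijections prove symmetric function identities. Let $H(\beta,\gamma)$ be the formal sum of the words of all histories starting at $(\beta,\gamma)$. When $R(\mu),B(\mu)\subseteq[N]$, let $H(\mu)$ be the formal sum of the words of all tableaux in $\SYT(\de_k/\mu)$.

\begin{lemma}\label{l:transfer}
Every linear relation among the sums $H(\beta,\gamma)$ and $H(\mu)$ remains true when these are replaced by $Q_{\gamma^\vee/\beta}$ and $s_{\de_k/\mu}$, respectively.
\end{lemma}

\begin{proof}
For noncommuting variables $v_0,\ldots,v_{N-1}$, let
\[
M(x)=e^{xv_{N-1}}\cdots e^{xv_1}\,e^{2xv_0}\,e^{xv_1}\cdots e^{xv_{N-1}}.
\]
Let $W$ be the linear map sending a word $i_1\ldots i_n$ to the coefficient of $v_{i_1}\cdots v_{i_n}$ in $M(x_1)M(x_2)\cdots$. Since $\theta$ is injective on $\Gamma$, it suffices to prove
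\[
W\bigl(H(\beta,\gamma)\bigr)=\theta(Q_{\gamma^\vee/\beta}),\qquad W\bigl(H(\mu)\bigr)=\theta(s_{\de_k/\mu}).
\]

Let $r_i$ and $b_i$ be the operators on the span of all states that make the red and the blue move with label $i$, and give zero if the move is impossible. We apply products of operators from left to right. Substitute $v_i=r_i+b_i$. Red operators commute with blue ones and $r_i^2=b_i^2=0$. Hence $M(x)$ is the product of
\[
(1+xr_{N-1})\cdots(1+xr_0)\,(1+xr_0)\cdots(1+xr_{N-1})
\]
and its blue analogue. This operator adds a vertical strip and then a horizontal strip to a shifted diagram. These are the cells filled with $1'$ and $1$ in a marked semistandard tableau, so its matrix entry from $\beta$ to $\zeta$ is $Q_{\zeta/\beta}(x)$ in one variable. In all the variables we get
\[
W\bigl(H(\beta,\gamma)\bigr)=\sum_{\zeta\subseteq[N]}Q_{\zeta/\beta}\,Q_{\zeta^\vee/\gamma}
=\sum_{\zeta\subseteq[N]}Q_{\zeta/\beta}\,Q_{\gamma^\vee/\zeta}=\theta(Q_{\gamma^\vee/\beta}).
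\]

For $H(\mu)$, we keep only the terms in which every intermediate state is balanced. Consider one factor $M(x)$, leading from a partition $\kappa$ to a partition $\la$. Before the restriction, its entry is zero unless $\la/\kappa$ is a strip. For a strip it is $2^{c}x^{|\la/\kappa|}$, where $c$ counts components after cutting between the contents $0$ and $-1$. Balance is affected only by the middle factor
\[
e^{2xv_0}=1+2x(r_0+b_0)+2x^2(r_0b_0+b_0r_0).
\]
If $\la/\kappa$ misses content $0$ or content $-1$, then the restriction discards nothing and the cut splits no component. If it has both contents, then exactly one of $r_0b_0$ and $b_0r_0$ survives, and the cut splits exactly one component. In both cases the restricted entry is $2^{c(\la/\kappa)}x^{|\la/\kappa|}$. Now \eqref{e:strips} gives $W(H(\mu))=\theta(s_{\de_k/\mu})$.
\end{proof}

Let $\mu\subseteq\de_k$ be foldable. Put $\nu=B(\mu)$ and $F=R(\mu)\setminus B(\mu)$. By balance, $F$ has at most one element, so $\mu=\mu(\nu,F)$ and $d=\ell(\nu)+\ell(F)$. The shape $\eta$ is the term $J=F$ in Theorem~\ref{t:general}. If $F=\varnothing$, that theorem is the bijection \eqref{e:bij}. Otherwise the term $J=F$ consists of the histories whose only initial token is blue. We obtain these by setting the bit of its path to $1$, which leaves $N-d$ free bits. In both cases Lemma~\ref{l:transfer} gives \eqref{e:id}.

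To compute the map in either direction, read the history once, storing the token on each site in an array. This builds $G$. Then recolor the paths and read off the new tableau. Each move costs constant time. \qed

\subsection{Proof of Theorem~\ref{t:class}}
The implication $(2)\Rightarrow(1)$ is trivial. The implication $(3)\Rightarrow(2)$ follows from Theorems~\ref{t:old} and~\ref{t:fold}, transposing the tableaux if necessary. We prove $(1)\Rightarrow(3)$ in two steps. The first compares leading coefficients on both sides of the duality~$\Psi$.

\begin{proposition}\label{p:reduce}
Suppose that $\mu\ne\varnothing$ is not a rectangle, that $\mu_1+\mu_1'<k$, and that $s_{\de_k/\mu}=c\,Q_{\alpha/\beta}$. Then $S_\mu$ is a product $Q_\beta P_\gamma$, for some strict partitions $\gamma\subseteq\beta$ with $\ell(\beta)=d(\mu)$.
\end{proposition}

\begin{proof}
Since $\mu$ is not a rectangle, its cells $(i,j)$ satisfy $i+j\le\mu_1+\mu'_1-1\le k-2$. So $\de_k/\mu$ has $N$ nonempty columns, and exactly one of them has length one. The leading term of $s_{\de_k/\mu}$ is the product of $x_1\cdots x_h$ over the column lengths $h$. By Lemma~\ref{l:lead}, the shape $\alpha/\beta$ has $N$ nonempty diagonals, exactly one of length one, and $c=2^{-\ell(\alpha\setminus\beta)}$.

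A maximal run of nonempty diagonals ends with length one. It also begins with length one, unless it begins at content $0$. Hence the nonempty diagonals have contents $0,\ldots,N-1$. The parts larger than $N$ are then common to $\alpha$ and $\beta$, and deleting them only translates the shape. So we may assume that $\alpha=\gamma^\vee$ with $\beta,\gamma\subseteq[N]$. Then $\ell(\alpha\setminus\beta)=N-\ell(\beta\cup\gamma)$, and \eqref{e:Psi} gives
\[
\Psi(Q_\beta Q_\gamma)=2^{\ell(\beta\cap\gamma)}\,\Psi(S_\mu).
\]
Thus $Q_\beta Q_\gamma$ and $2^{\ell(\beta\cap\gamma)}S_\mu$ have the same coefficient of $Q_\zeta$ whenever $\zeta_1\le N$.

By Lemma~\ref{l:lead}, the degree of $S_\mu$ in $x_1$ is $\mu_1+\mu_1'-1<N$, so all its terms $Q_\zeta$ have $\zeta_1<N$. Therefore $Q_\beta Q_\gamma$ has a term with $\zeta_1<N$ and no term with $\zeta_1=N$. By Lemma~\ref{l:gap}, it has no term with $\zeta_1>N$. We conclude that
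\[
Q_\beta Q_\gamma=2^{\ell(\beta\cap\gamma)}S_\mu .
\]
This equation is symmetric in $\beta$ and $\gamma$, so rename them to have $\ell(\beta)\ge\ell(\gamma)$. Compare leading terms once more. The number of variables in the leading monomial gives $\ell(\beta)=d$. The coefficient gives $\ell(\beta)+\ell(\gamma)=\ell(\beta\cap\gamma)+d$. Hence $\gamma\subseteq\beta$ and $S_\mu=Q_\beta P_\gamma$.
\end{proof}

\begin{proposition}\label{p:factor}
Suppose that $S_\mu=Q_\beta P_\gamma$ with $\gamma\subseteq\beta$ and $\ell(\beta)=d(\mu)$. Then $\mu$ is a rectangle, or one of $\mu,\mu'$ is foldable.
\end{proposition}

\begin{proof}
Let $d=d(\mu)$ and $g=\ell(\gamma)$.

Suppose first that $d-g\le1$. Then $(\beta,\gamma)=(R(\kappa),B(\kappa))$ for a foldable partition $\kappa$. Theorem~\ref{t:fold} for large $k$, together with \eqref{e:Psi}, gives $S_\kappa=Q_\beta P_\gamma=S_\mu$. Equivalently, the irreducible characters $\chi^\kappa$ and $\chi^\mu$ agree on all permutations of odd order. Wildon proved that this forces $\mu\in\{\kappa,\kappa'\}$, see \cite[Thm~1.1 and \S2.2]{Wil}.

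From now on let $d\ge g+2$, and work in the variables $x_1,\ldots,x_d$. Put
\[
e=x_1\cdots x_d,\qquad \Pi=\prod_{i<j}(x_i+x_j),\qquad \Delta=\prod_{i<j}(x_i-x_j),\qquad A_\beta=\det\bigl(x_i^{\beta_j}\bigr).
\]
Let $\pi_i=\mu_i-d$ and $\sigma_i=\mu_i'-d$ for $i\le d$. The Berele--Regev factorization of hook Schur functions \cite{BR} gives $S_\mu=2^de\,\Pi^2s_\pi s_\sigma$. Since $\beta$ has $d$ parts, $Q_\beta=2^d\,\Pi A_\beta/\Delta$, see \cite[III.8]{Mac}. Therefore
\begin{equation}\label{e:dvars}
e\,\Pi\,s_\pi s_\sigma=(A_\beta/\Delta)\,P_\gamma .
\end{equation}

We specialize $x_i=y$, $x_{i+1}=-y$, and let $y$ take the place of $x_i$ in the lexicographic order. Laplace expansion along these two rows turns $A_\beta$ into
\[
\sum_{p<q}\pm\bigl((-1)^{\beta_p}-(-1)^{\beta_q}\bigr)\,y^{\beta_p+\beta_q}A_{\beta\setminus\{\beta_p,\beta_q\}},
\]
where the smaller determinants are in the remaining variables. No monomial occurs twice here. So the result vanishes only when all exponents have the same parity, and all its nonzero coefficients are $\pm2$. The same holds for any alternant, including $\Delta$. In particular, \emph{a specialized Schur polynomial is either zero or has leading coefficient $\pm1$}. The polynomial $P_\gamma$ specializes to $P_\gamma$ in the other $d-2\ge g$ variables. This does not depend on $y$ and has leading coefficient $1$.

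The left side of \eqref{e:dvars} specializes to zero, so all parts of $\beta$ have the same parity. Write $\beta_i=\beta_d+2(\xi_i+d-i)$, where $\xi$ is a partition with $\xi_d=0$. Then \eqref{e:dvars} becomes
\[
s_\pi s_\sigma=e^{\beta_d-1}\,s_\xi(x_1^2,\ldots,x_d^2)\,P_\gamma .
\]
After the specialization, $s_\xi(x_1^2,\ldots,x_d^2)$ has leading coefficient $\xi_i-\xi_{i+1}+1$. This must equal $1$ for every $i<d$, so $\xi=\varnothing$. Let $\bar\pi$ and $\bar\sigma$ be obtained from $\pi$ and $\sigma$ by deleting the columns of length $d$. Comparing leading monomials and cancelling powers of $e$, we get
\[
\pi_d+\sigma_d=\beta_d-1,\qquad \bar\pi+\bar\sigma=\gamma,\qquad s_{\bar\pi}s_{\bar\sigma}=P_\gamma .
\]

Specialize the last equation. Its right side is nonzero and independent of $y$, so the same is true of each factor on the left. The coefficient of $y^2$ in $s_{\bar\pi}$ is $p_2^\perp s_{\bar\pi}$ in $d-2$ variables. This is a signed sum of distinct Schur polynomials with at most $g\le d-2$ rows, one for each domino that can be removed from $\bar\pi$. Hence no domino can be removed, and $\bar\pi$ is a staircase, possibly empty. The same holds for $\bar\sigma$.

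\emph{Case $g=0$.} Here $\bar\pi=\bar\sigma=\varnothing$. Return to infinitely many variables, and take the coefficient of $x_1^{\beta_1}\cdots x_{d-1}^{\beta_{d-1}}$ in $S_\mu=Q_\beta$. By the proof of Lemma~\ref{l:lead}, we get $S_\kappa=Q_{(\beta_d)}$, where $\kappa$ is the hook with arm $\pi_d$ and leg $\sigma_d$. Squarefree monomials show that this hook has only one standard tableau. So $\pi_d=0$ or $\sigma_d=0$, and $\mu$ is a rectangle.

\emph{Case $g\ge1$.} The $g$ parts of $\gamma=\bar\pi+\bar\sigma$ are parts of $\beta$, so they have the same parity. Thus one staircase is $\de_{g+1}$, and the other is $\de_g$ or $\de_{g+1}$. Accordingly, $\gamma_g$ is $1$ or $2$, and $\beta_d=\gamma_g$ by parity. We may conjugate $\mu$, which exchanges $\pi$ and $\sigma$. In the first case $\pi_d=\sigma_d=0$, and we may take $\pi=\de_{g+1}$ and $\sigma=\de_g$. Then $\sigma_i=\pi_{i+1}$ for $i<d$, so $B(\mu)$ is $R(\mu)$ without its largest part. In the second case we may take $\pi_d=0$ and $\sigma_d=1$. Then $\sigma_i=\pi_i+1$ for $i\le d$, so $B(\mu)=R(\mu)$. Either way $\mu$ is foldable.
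\end{proof}

The empty partition is foldable, so the two propositions prove $(1)\Rightarrow(3)$. \qed

\section{Inflated rectangles}\label{s:infl}

\subsection{A signed formula}
Let $\nu,F\subseteq[N]$ be disjoint, and color $F$ alternately as in the definition of $\mu(\nu,F)$. Call $Z\subseteq F$ \emph{neutral} if it has equally many red and blue elements. Reversing the colors on a neutral set $Z$ gives another balanced state. We denote its partition by $\mu(\nu,F,Z)$.

\begin{proposition}\label{p:signed}
We have
\[
Q_{(\nu\cup F)^\vee/\nu}=2^{N-\ell(\nu)-\ell(F)}\sum_{Z\ \mathrm{neutral}}(-1)^{\ell(Z)/2}\,s_{\de_k/\mu(\nu,F,Z)} .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{l:transfer}, it suffices to compare the numbers of histories with a fixed skeleton. Let its graph $G$ have $c$ cycles. Call a path an \emph{arch} if both of its free events are initial births. The edges of an arch alternate between deaths and births, and the first and last are deaths. So its two ends have opposite colors in every proper coloring.

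The left side counts the colorings in which all initial tokens are blue. There are none if $G$ has an arch, and there are $2^{c+N-\ell(\nu)-\ell(F)}$ otherwise.

By Lemma~\ref{l:tokens}(4), a history is ordinary exactly when all paths other than arches are colored canonically. Hence the term $Z$ counts $2^c$ histories if $Z$ is the set of ends of some collection of arches, and none otherwise. Every such set of ends is neutral. The signed sum over collections of arches is $2^c$ if there are no arches, and zero otherwise.
\end{proof}

\subsection{Proof of Theorem~\ref{t:infl}}
Let $m$, $X$ and $\nu$ be as in the introduction. Define a linear map $L:\Lambda\to\Lambda$ by $L(s_\sigma)=s_{\de_k/\widehat\sigma}$. We claim that $L$ vanishes on $\ker\theta$, which is the ideal generated by the even power sums.

Encode a partition $\la$ by beads at the positions $\la_i-i+1$, $i\ge1$. For $j>0$, there is a bead at $j$ exactly when $j\in R(\la)$, and at $-j$ exactly when $j\notin B(\la)$. There is a bead at $0$ exactly when $\ell(R(\la))=\ell(B(\la))$. So the beads of $\widehat\sigma$ on $m\mathbb Z$ are those of $\sigma$, dilated by $m$. Any other position in $[-N,N]$ holds a bead of $\widehat\sigma$ exactly when its residue is in $X$.

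By the Murnaghan--Nakayama rule, $p_{2jm}s_{\widehat\sigma}$ is a signed sum over all ways to advance a bead by $2jm$ to an empty position. The sign is the parity of the number of beads passed. The resulting partition lies in $\de_k$ only if both positions are in $[-N,N]$. By periodicity, both are then multiples of $m$. Such a jump is the dilation of a jump by $2j$ in $\sigma$, and it passes exactly $j(m-1)$ additional beads. Therefore
\[
L(p_{2j}s_\sigma)=(-1)^{j(m-1)}\,(p_{2jm}s_{\widehat\sigma})^\perp s_{\de_k}=0,
\]
since $s_{\de_k}\in\Gamma$. This proves the claim.

Now apply Proposition~\ref{p:signed} to the pair $(\varnothing,\tau)$ in a large staircase. By \eqref{e:Psi} and DeWitt's identity,
\[
S_{(b^a)}=Q_\tau=\sum_Z(-1)^{\ell(Z)/2}S_{\mu(\varnothing,\tau,Z)} .
\]
By the claim, the same relation holds for the images of the Schur functions under $L$. The inflation of $\mu(\varnothing,\tau,Z)$ is $\mu(\nu,m\tau,mZ)$, so
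\[
s_{\de_k/\mu}=\sum_Z(-1)^{\ell(Z)/2}s_{\de_k/\mu(\nu,m\tau,mZ)} .
\]
Finally, apply Proposition~\ref{p:signed} to the pair $(\nu,m\tau)$, and note that $d(\mu)=\ell(\nu)+\ell(\tau)$. \qed

\subsection{Proof of Corollary~\ref{c:ex}}
Take $m=3$, $X=\{4,5\}$ and $N=21$, so $\nu=\{17,16,11,10,5,4\}$. The given partition has $R(\mu)=\nu\cup\{12,9\}$ and $B(\mu)=\nu\cup\{3\}$. It is the inflation of $(4,4)$, so Theorem~\ref{t:infl} applies. Since $\mu\subseteq\de_{20}$, the shape $\de_{22}/\mu$ is connected. Condition (3) fails because $\mu$ is not a rectangle, $3\in B(\mu)\setminus R(\mu)$, and $16\in B(\mu')\setminus R(\mu')$. \qed

\section{Random generation}\label{s:random}

Let $D=\de_k/b^a$ and $n=|D|$. Choose a filling of $D$ by numbers in $[0,1]$ that decrease along rows and columns, uniformly with respect to Lebesgue measure. Ranking its entries from largest to smallest gives a uniform element of $\SYT(D)$. We sample the \emph{squares} of the entries one diagonal at a time, and compute them just accurately enough to rank them.

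\subsection{Sampling the diagonals}
We use the theorem of Dixon and Anderson, see \cite{And} and \cite[\S4.2]{For}. Let $p_0<\cdots<p_r$ be \emph{poles}, and let $(w_0,\ldots,w_r)$ have the Dirichlet distribution with positive parameters $(s_0,\ldots,s_r)$. Then the roots $z_1<\cdots<z_r$ of
\[
\Phi(z)=\sum_{i=0}^r\frac{w_i}{z-p_i}
\]
have density
\begin{equation}\label{e:DA}
C(s)\ \frac{\Delta(z)\,\prod_{i,j}|z_j-p_i|^{s_i-1}}{\prod_{i<j}(p_j-p_i)^{s_i+s_j-1}}
\qquad\text{on}\quad p_0<z_1<p_1<\cdots<z_r<p_r .
\end{equation}
Here $\Delta$ is the absolute value of the Vandermonde product, and $C(s)$ does not depend on the poles. We call the sampling of these roots a \emph{step}.

Let diagonal $t\ge0$ be the diagonal of $D$ with content $b-a+t$, and put $g_t=k-1-b-|t-a|$. This diagonal has $\lceil g_t/2\rceil$ cells. It reaches the outer boundary $i+j=k$ exactly when $g_t$ is odd. Let $y$ and $z$ be the squared entries on diagonals $t$ and $t+1$. The inequalities between them say that there is one $z_j$ in each gap between consecutive points of the following list:
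\begin{itemize}
\item the points $y_i$, to which we assign the parameter $1$;
\item the point $0$ if $g_{t+1}$ is odd, with parameter $1/2$;
\item the point $1$ if $t<a$, with parameter $a-t$.
\end{itemize}
Let $V_t(y)$ be the volume of the fillings of diagonals $t+1,t+2,\ldots$, given $y$. Put $e_t=1$ if $g_t$ is even, and $e_t=0$ otherwise. We claim that
\[
V_t(y)\ \propto\ \Delta(y)\prod_i y_i^{e_t/2}(1-y_i)^{\max(a-t,0)} .
\]
This is trivial for the empty diagonal at the far end. In squared coordinates, $V_t(y)$ is proportional to the integral of $V_{t+1}(z)\prod_j z_j^{-1/2}$. By descending induction, the integrand is proportional to the numerator of \eqref{e:DA} for the poles and parameters above. So the integral is proportional to the denominator, which proves the claim. It also shows that diagonal $t+1$ is obtained from diagonal $t$ by one step. The diagonals on the other side of diagonal $0$ are obtained in the same way, with $a$ and $b$ exchanged.

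Write $J_r(s,s')$ for the law on $r$ ordered points of $[0,1]$ with density proportional to $\Delta(y)^2\prod_i y_i^{s-1}(1-y_i)^{s'-1}$. Multiplying the volumes of the two sides, we see that diagonal $0$ has law $J_r(e_0+\frac12,\,a+b+1)$, where $r=\lceil g_0/2\rceil$. Suppose $y$ has law $J_{r-1}(s+1,s'+1)$, and make a step with poles $0,y,1$ and parameters $s,1,\ldots,1,s'$. The joint density is proportional to $\Delta(y)\Delta(z)\prod_j z_j^{s-1}(1-z_j)^{s'-1}$. Integrating out $y$ shows that $z$ has law $J_r(s,s')$. So diagonal $0$ is obtained from the empty configuration in $r$ steps.

Altogether we need $O(k)$ steps. In each step the poles lie in $[0,1]$, and the parameters are in $\frac12\mathbb Z$ with sum $O(k)$. We obtain the weights $w_i$ by normalizing sums of $2s_i$ squared standard Gaussians. We generate each squared Gaussian as $-2\log U\,\sin^2(\pi U'/2)$, with $U,U'$ uniform on $[0,1]$. The filling is thus a function of $O(k^2)$ independent uniform variables, whose binary digits we reveal as needed.

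\subsection{Computing the roots}
Let $L\ge12\log_2k$ be an integer, and let $\ve=2^{-L}$.

\begin{lemma}\label{l:num}
Suppose that all the uniform variables lie in $[\ve,1-\ve)$. Then all squared entries can be computed with error $O(k^2\ve)$, using $O(k^2L^3)$ operations on numbers with $O(L)$ bits.
\end{lemma}

\begin{proof}
We first show that errors only add up. Let $v=(\sqrt{w_i})_i$ and $E_v=I-vv^{T}$. The eigenvalues of the positive semidefinite matrix $E_v\,\mathrm{diag}(p)\,E_v$ are $0$ and the roots of $\Phi$. By Weyl's inequality, replacing $(p,v)$ by $(p',v')$ moves each root by at most $\|p-p'\|_\infty+4\|v-v'\|_2$. So it is enough to introduce an error $O(k\ve)$ in each step.

Move the current approximate poles by $O(k\ve)$ so that they become distinct multiples of $\ve$ in $[0,1]$. Each squared Gaussian lies between $\ve^3$ and $2L$. Hence, using $O(L)$ digits of each uniform variable and Taylor series, we can compute positive weights with sum $1$ that are within $\ve^2$ of the true ones. This changes $v$ by $O(k\ve)$.

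In each gap between poles, $\Phi$ decreases from $+\infty$ to $-\infty$, and $\Phi'\le-1$. Binary search over the multiples of $\ve$ therefore locates the root within $2\ve$, using $O(L)$ evaluations of $\Phi$ with error at most $\ve$.

We perform each evaluation in $O(L^2)$ operations by a multipole expansion. Consider the dyadic intervals $I\subseteq[0,2)$ with length $|I|\ge\ve$ that contain a pole, and let $c_I$ be the center of $I$. Precompute
\[
m_j(I)=\sum_{p_i\in I}w_i\Bigl(\frac{p_i-c_I}{|I|}\Bigr)^j\qquad\text{for } j\le 3L .
\]
This takes $O(kL^2)$ operations. Call $I$ \emph{far} from $z$ if $|z-c_I|\ge|I|$. The poles in a far interval contribute
\[
\sum_{j\ge0}\frac{|I|^j\,m_j(I)}{(z-c_I)^{j+1}}
\]
to $\Phi(z)$. The $j$-th term is at most $2^{-j}/\ve$ in absolute value, so the precomputed terms suffice. At most two intervals of each length are not far. Descending the dyadic tree and stopping at far intervals, we cover all poles but at most two by $O(L)$ far intervals. The remaining poles are summed directly. Since $z$ is at distance at least $\ve$ from every pole, $O(L)$ bits of precision suffice throughout.

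Thus each of the $O(k)$ steps takes $O(kL^3)$ operations.
\end{proof}

\subsection{Proof of Theorem~\ref{t:random}}
Start with $L=\lceil12\log_2k\rceil$. Check the hypothesis of Lemma~\ref{l:num} on the first $L$ digits, and compute the squared entries with the guaranteed error $\ve'=O(k^2\ve)$. If the computed values are pairwise more than $2\ve'$ apart, output their ranking. If either test fails, double $L$ and repeat with the \emph{same} uniform variables. Any output is the ranking of the true filling.

The entries of the true filling, taken as a set, are distributed as $n$ independent uniform points of $[0,1]$. If two of them have squares within $4\ve'$, then they are within $2\sqrt{\ve'}$ of each other. So a round fails with probability
\[
O(k^2\ve)+O\bigl(n^2\sqrt{\ve'}\bigr)=O\bigl(k^5\,2^{-L/2}\bigr).
\]
In particular the algorithm stops almost surely, and its output is exactly uniform. Number the rounds from $0$. With schoolbook arithmetic, round $j$ takes time $O(32^jk^2\log^3k)$. For $j\ge1$, it is reached with probability $O(k^{5-3\cdot2^j})$. Summing over $j$ gives expected time $O(k^2\log^3k)$. \qed

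\section{Final remarks}\label{s:fin}

\subsection{}
Superimposing two configurations and switching colors along paths is a classical device. Our use of it is closest to Ciucu's factorization theorem for symmetric graphs~\cite{Ciu}, to the bijective factorizations of Ayyer and Fischer~\cite{AF}, and to the Temperley--Lieb immanants and pfaffinants of \cite{RS,LP}. Byun~\cite{Byun} gives a reflection principle for nonintersecting paths with a free boundary, which is in a similar spirit.

\subsection{}
The bijection of \cite{HMPSW} reverses descent sets. The folding bijection preserves words, which is enough for \eqref{e:id}, but it does not keep track of descents. We do not have an explicit descent-preserving bijection for foldable shapes. Our proof of Theorem~\ref{t:infl} uses signs, and we have no bijection for that family when $m\ge2$.

\subsection{}
We do not classify the shapes satisfying condition (1) when $k\le\mu_1+\mu_1'$. Corollary~\ref{c:ex} shows that the answer there is different. Inflation resembles the composition of skew diagrams of McNamara and van Willigenburg~\cite{MvW}, which suggests a connection with the problem of equality of skew Schur functions. The restriction to staircases is natural, since DeWitt~\cite{DeW} showed that skew staircases are the source of all skew Schur functions in $\Gamma$, see also~\cite{AS}.

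\subsection{}
The idea of filling a shape with real numbers one diagonal at a time goes back to Baryshnikov and Romik~\cite{BaR}. Marchal~\cite{Mar} used it to sample rectangular tableaux through the Jacobi ensemble. Kim and Oh~\cite{KO} and Kim and Yoo~\cite{KY} derived product formulas for skew shapes from Selberg-type integrals. The expansion in Lemma~\ref{l:num} is a simple form of the method of Greengard and Rokhlin~\cite{GR}, which Gu and Eisenstat~\cite{GE} applied to equations of the form $\Phi(z)=0$. Our sampler depends on the product form of $V_t$, and it does not extend to general skew shapes.

\end{document}
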